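\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\us}{\underline\sigma}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cum}{cum}

\begin{document}
\title{Optimal rates of Gaussian approximation for high-dimensional spatial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal exponent in the central limit theorem over rectangles for
the sample mean of a rapidly mixing $p$-variate random field observed in a
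region of diameter $\lambda$ in $\R^d$. The covariance matrix may be singular,
and $p$ enters the bound only through a power of $\log p$. For arbitrary sites
and without stationarity, the error is at most $\lambda^{-r_d+\epsilon}$, where
$r_1=1/2$ and $r_d=\max\{1,d/4\}$ for $d\ge2$. We show that $r_d$ cannot be
improved for any $d$. The parametric exponent $d/2$ is therefore correct on the
line and in the plane, and fails for $d\ge3$. We also prove that the parametric
rate holds up to logarithms in every dimension in two cases: stationary fields
under the pure increasing domain stochastic design, and fields with a finite
range of dependence.
\end{abstract}
\maketitle

\section{Introduction}

Monitoring networks record many variables at irregularly placed sites.
Simultaneous inference on their means requires a Gaussian approximation that is
uniform over rectangles and stays accurate when the number $p$ of variables
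exceeds the number $n$ of sites. Kurisu, Kato and Shao
\cite[Theorem 4.1]{KKS} proved such a central limit theorem (CLT). They consider
a stationary $\beta$-mixing field sampled at random in a region of diameter about
$\lambda$ in $\R^d$, with $p$ polynomial in $n$. Their bound contains a term
$n^{-c'/6}$ with $c'<1/2$, so it never reaches $n^{-1/12}$.

The effective sample size is the volume $\lambda^d$. The natural conjecture is
that the error is of order $\lambda^{-d/2}$, up to logarithms, as soon as the
coordinate variances are bounded below. This paper shows that the conjecture is
true in the main cases of statistical interest and false in general, and it finds
the correct exponent. Put
\begin{equation}\label{rd}
r_1=1/2,\qquad r_d=\max\{1,d/4\}\quad(d\ge2).
\end{equation}
For rapidly mixing fields with sub-exponential coordinates, and up to powers of
$\log(np\lambda)$, we prove the following.
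\begin{enumerate}
\item[(i)] For arbitrary sites and without stationarity, the error is at most
$\lambda^{-r_d+\epsilon}$ for every $\epsilon>0$. The exponent $r_d$ is optimal
for every $d$.
\item[(ii)] In the model of \cite{KKS} with pure increasing domain, the error is
at most $n^{-1/2}$ for every $d$.
\item[(iii)] For fields with a finite range of dependence, the error is at most
$\lambda^{-d/2}$ for every $d$.
\end{enumerate}
Strong ($\alpha$-) mixing suffices, and $\log p$ may grow like a small power of
$\lambda$.

\subsection*{Contributions and connections to the literature}
Two lines of work are relevant. The first concerns \emph{independent vectors}
and starts with \cite{CCK13,CCK17}. For unrestricted covariance matrices, Gao and
Zhang \cite{GZ} recently obtained the rate $n^{-1/3}$. Lopes and Masini \cite{LM}
and Chernozhukov, Chetverikov, Kato and Koike \cite{CCKK} then obtained
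$n^{-1/2}$, up to logarithms. These results do not transfer to fields by
blocking. With large blocks of side $\lambda_1$, the discarded small blocks cost
$\lambda_1^{-1/2}$ and the large ones cost $(\lambda_1/\lambda)^{d/2}$. The best
balance is $\lambda^{-d/(2d+2)}$, which is $\lambda^{-1/3}$ in the plane, against
$\lambda^{-1+\epsilon}$ here.

The second line concerns \emph{dependent vectors}. Chang, Chen and Wu \cite{CCW}
proved the rate $n^{-1/9}$ for $\alpha$-mixing time series and $n^{-1/6}$ for
dependency graphs. Bong, Kuchibhotla and Rinaldo \cite{BKR} reached $n^{-1/2}$
for $m$-dependent sequences under lower bounds on eigenvalues of conditional
covariance matrices. Su and Sun \cite{SS} treat martingales under a summability
condition on the correlations. We know of no earlier bound near the parametric
rate for mixing data with unrestricted covariance. Our case $d=1$ improves the
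exponent $1/9$ of \cite{CCW} to $1/2-\epsilon$.

Our proofs use no result from \cite{GZ,LM,CCKK}, but they share with those papers
the aim of bounding derivatives of Gaussian rectangle probabilities uniformly in
the covariance. We need such bounds for derivatives of all orders
(Lemma \ref{deriv}). Other ideas are borrowed as follows. The use of normal cones
is due to Nazarov \cite{Na}, and our count of active constraints is inspired by
the coding lemma of \cite{PPZ}. Cumulant expansions of Stein's identity go back
to Barbour \cite{Ba}; for mixing variables see \cite{Ti,LA}. Identity \eqref{ims}
is the IMS localization formula \cite{CFKS}. Lemma \ref{cums}(b) is in the spirit
of the scalar results of \cite{MS}.

Section \ref{settings} describes the model, Section \ref{main} states the
results, and Section \ref{examples} gives examples. All proofs are in the
appendices.

\subsection{Notation}
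Distances in $\R^d$ and $\Z^d$ are $\ell^\infty$-distances, written $|s-t|$. For
vectors and tensors, $\|\cdot\|_1$, $\|\cdot\|$ and $\|\cdot\|_\infty$ are the
entrywise $\ell^1$, $\ell^2$ and $\ell^\infty$ norms. We write $\gamma$ and
$\phi$ for the standard Gaussian measure and density on the Euclidean space at
hand, $\cum$ for joint cumulants, and $\cum_k$ for the $k$th cumulant. Unless
stated otherwise, $C$ and $c$ are positive constants depending only on $d$. For a
centered vector $T\in\R^p$ and $V\sim N(0,\Cov T)$, let
\[
\rho(T)=\sup\bigl\{|\P(T\in E)-\P(V\in E)|:\ E\text{ a closed rectangle in }\R^p\bigr\}.
\]

\section{Settings}\label{settings}

\subsection{Sampling design}
Let $\lambda\ge2$, and let $s_1,\dots,s_n$ be sites in a region
$R_n\subset[-\lambda/2,\lambda/2]^d$. Put $\kappa_n=n\lambda^{-d}$ and
$\ell=\log(enp\lambda)$. Let $\nu\ge1$ be such that each cube $i+[0,1)^d$,
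$i\in\Z^d$, contains at most $\nu\kappa_n$ sites.

In the \emph{stochastic design} of \cite{La,KKS}, the points $s_i/\lambda$ are
i.i.d.\ with a density bounded by $\bar f$, they are independent of the field,
and $\kappa_n\ge\kappa_0>0$. Bounded $\kappa_n$ is the pure increasing domain
case, and $\kappa_n\to\infty$ is the mixed one. By Chernoff's bound we may take
$\nu=C\ell$ with probability at least $1-Cn^{-2}$, where
$C=C(d,\bar f,\kappa_0)$. Under this design, $\rho$ and all variances are
conditional on the sites.

\subsection{Dependence structure}
Let $X=\{X(s):s\in R_n\}$ be a centered, jointly measurable, $\R^p$-valued field,
which may depend on $n$. We assume throughout that
\[
\E\exp(|X_j(s)|/D)\le2\qquad\text{for all }j\text{ and }s.
\]
Let $\alpha(m)$ and $\beta(m)$ be the suprema of the $\alpha$- and $\beta$-mixing
coefficients between $\{X(s):s\in T_1\}$ and $\{X(s):s\in T_2\}$, over finite
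sets $T_1,T_2\subset R_n$ at distance greater than $m$. Then
$\alpha(m)\le\beta(m)\le\beta(m;\lambda^d)$, where the last coefficient is the
one used in \cite{KKS}. We study
\[
T_n=\frac{\lambda^{d/2}}n\sum_{i=1}^nX(s_i),\qquad \rho_n=\rho(T_n),\qquad
\us^2=\min_{j\le p}\Var(T_{n,j})>0 .
\]
The Gaussian target has the exact covariance of $T_n$, rather than the block
covariance used in \cite{KKS}.

\section{Main results}\label{main}

\subsection{High-dimensional CLT}
In all statements, $m\ge1$ is an integer.

\begin{theorem}[Mixing fields]\label{t1}
For every $\epsilon>0$ there are constants $a$ and $C$, depending only on $d$ and
$\epsilon$, such that if $\min\{\beta(m),p^a\alpha(m)\}\le\lambda^{-a}$, then
\[
\rho_n\le C\,\frac{D\nu m^d}{\us}\,\ell^{13}\,\lambda^{-r_d+\epsilon}.
\]
\end{theorem}

\begin{theorem}[Stochastic design]\label{t2}
Assume the stochastic design, and suppose that the law of $X(s)$ does not depend
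on $s$. There are $A=A(d)$ and $C=C(d,\bar f,\kappa_0)$ such that if
$\alpha(m)\le e^{-A\ell^2}$ and $\lambda\ge Cm\ell^{12}$, then with probability
at least $1-Cn^{-2}$ over the sites,
\[
\rho_n\le C\,\frac{Dm^{3d/2}}{\us}\,\ell^{A}\sqrt{\kappa_n}\,\lambda^{-d/2}.
\]
\end{theorem}

By the Borel--Cantelli lemma, this bound holds almost surely for all large $n$.
In the pure increasing domain case, $\sqrt{\kappa_n}\lambda^{-d/2}$ is of order
$n^{-1/2}$.

\begin{theorem}[Finite range]\label{t3}
There is $A=A(d)$ such that if $\alpha(m)=0$, then
\[
\rho_n\le C\,\frac{D\nu m^d}{\us}\,\ell^{A}\,\lambda^{-d/2}.
\]
\end{theorem}

\subsection{Optimality}
A sum of $\pm1$-valued variables with variance $O(n)$ has an atom of mass at
least $cn^{-1/2}$. So the exponent is optimal in Theorem \ref{t3}, in
Theorem \ref{t2} for bounded $\kappa_n$, and in Theorem \ref{t1} for $d\le2$. The
next result covers the remaining dimensions.

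\begin{theorem}[Lower bound]\label{t4}
Let $d\ge2$, let $\lambda\ge C$ be a power of two, and let the sites be the
centers of the $n=\lambda^d$ unit cubes that tile $[-\lambda/2,\lambda/2)^d$. For
every integer $J\ge C\log\lambda$ there is a field with $p=2$, $D\le C$, $\us=1$
and $\beta(2)\le e^{-J}$ for which
\[
\rho_n\ge c\,J^{-2}(\log\lambda)^{-3/2}\,\lambda^{-r_d}.
\]
\end{theorem}

With $J$ a large multiple of $\log\lambda$, this field satisfies the hypothesis
of Theorem \ref{t1} with $m=2$, for any prescribed $a$. With
$J=\lceil\lambda^b\rceil$, it satisfies $\beta(m)\le\exp(-m^b)$ for all $m\ge2$,
and its error is at least $c\lambda^{-r_d-2b}(\log\lambda)^{-3/2}$. Thus for
$d\ge3$, stretched exponential mixing does not give the rate that holds under
finite range dependence.

\begin{remark}[Outline of the proofs]
Proposition \ref{transfer} reduces the upper bounds to scalar cumulant bounds for
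sparse linear combinations of the coordinates. The difficult combinations are
those whose sum over the region has much smaller variance than the individual
terms suggest. Lemma \ref{cums} bounds their cumulants in terms of that small
variance, and this is where the spatial dimension enters. The lower bound comes
from two nearly collinear coordinates whose difference has small variance and a
non-negligible skewness.
\end{remark}

\section{Examples}\label{examples}
In these examples, $D/\us$ is bounded and $\nu=O(\ell)$.

\begin{example}[Decay of mixing coefficients]
If $\alpha(r)\le\lambda^\theta\exp(-r^b)$ for some $\theta,b>0$ and all large
$r$, then $m$ can be taken to be a power of $\ell$ in Theorems \ref{t1} and
\ref{t2}. In the plane this gives $\rho_n\le C\ell^{C}\lambda^{-1+\epsilon}$ under
both increasing domain regimes. If $\beta(r)\le\lambda^\theta r^{-b}$,
Theorem \ref{t1} applies with $m=\lceil\lambda^{(a+\theta)/b}\rceil$. The
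exponent is then $r_d-\epsilon-d(a+\theta)/b$.
\end{example}

\begin{example}[L\'evy-driven moving averages]
Consider the moving average fields with exponential kernels of
\cite[Section 5 and Appendix C]{KKS}, centered, and driven by Gaussian noise or by
compound Poisson noise with bounded jumps. Such a field is the sum of an
$m$-dependent field with sub-exponential coordinates and a residual whose
coordinates have $L^2$ norm $O(e^{-cm})$. Take $m$ to be a large multiple of
$\ell$. Theorem \ref{t3} and Lemma \ref{perturb} give the rate
$\ell^{C}\lambda^{-d/2}$, for every $d$ and in both regimes.
\end{example}

\section{Conclusion}
The optimal exponent for rapidly mixing fields is $r_d$. It improves to $d/2$
under finite range dependence, and for stationary fields under the pure
increasing domain stochastic design. Several questions are not settled here.
First, the field in Theorem \ref{t4} is not stationary. For stationary fields with
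$d\ge3$ in the mixed increasing domain case, we have only the upper bounds of
Theorems \ref{t1} and \ref{t2}. Second, our conditions require fast polynomial
decay of the mixing coefficients, so \cite{KKS} covers some slowly mixing fields
that we do not. Finally, we have not optimized the logarithmic factors, and we do
not treat the bootstrap.

\appendix

\section{Proofs of Theorems \ref{t1}--\ref{t3}}

\subsection{Preliminaries}\label{prelim}
Until Section \ref{final} we work on a lattice. Let $K\ge3$ be an integer, and
let $\V$ be a cube in $\Z^d$ with $M\ge3$ points. Let $\xi_v$, $v\in\V$, be
centered vectors in $\R^p$ with $\|\xi_v\|_\infty\le1$, and set $\xi_v=0$ for
$v\notin\V$. Put
\[
W=\sum_v\xi_v,\qquad \Sigma=\Cov W,\qquad \sigma_0^2=\min_j\Sigma_{jj},\qquad
P_k(z)=\frac{\cum_k(z'W)}{k!}.
\]
Let $\alpha_*$ and $\beta_*$ be the largest mixing coefficients between
subfamilies indexed by sets at distance at least $2$. We assume
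\begin{equation}\label{mix}
\varepsilon:=\min\{\beta_*,p^K\alpha_*\}\le(KM)^{-A_0K}.
\end{equation}
A quantity is \emph{negligible} if its absolute value is at most
$(KM)^{CK}\varepsilon^{1/2}$. We choose $A_0=A_0(d)$ so large that each negligible
quantity below is at most $1/M$. With a large absolute constant $C_0$, set
\[
B=K(2K+1)^d,\qquad L=\log(2pM),\qquad \Lambda=C_0K^2L^2 .
\]

We use the moment formula
\begin{equation}\label{mom}
\cum(Y_1,\dots,Y_k)=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{I\in\pi}\E\prod_{i\in I}Y_i ,
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,k\}$; note that
$\sum_\pi|\pi|!\le k^k$. Suppose that $|Y_i|\le1$ and that the $Y_i$ split into
two nonempty groups with mixing coefficient at most $\alpha_*$. Making the groups
independent annihilates the cumulant and changes each moment by at most
$4\alpha_*$. The cumulant is therefore at most $4k^k\alpha_*$ in absolute value.

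Given $v$ and at most $K-1$ further points, there is an $r\in\{1,\dots,K\}$ that
is not the distance from $v$ to any of them. We call $r$ a \emph{gap}. The sets
$\{w:|w-v|<r\}$ and $\{w:|w-v|>r\}$ are at distance $2$. This gives the following
locality property.
\begin{itemize}
\item[(L)] A joint cumulant of order at most $K$ of functions of
$\xi_v,\xi_{w_1},\xi_{w_2},\dots$, each bounded by one, is negligible unless all
$w_i$ lie within distance $K$ of $v$. If $\alpha_*=0$, it vanishes unless they do.
\end{itemize}

\subsection{Derivatives of Gaussian distribution functions}
In this subsection constants are absolute, and $L\ge1$ is arbitrary. Given
vectors $n_j$, write $E_J$ for the span of $\{n_j:j\in J\}$.

\begin{lemma}\label{geom}
Let $Q=\{y\in\R^q:n_j'y\le b_j,\ j\le q\}$, where the $n_j$ are linearly
independent. Suppose that $q\le e^L$ and $\gamma(Q)\ge e^{-H}$ with $H\ge1$. There
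is a set $J$ with $|J|\le3H$ such that the distances $\tau_j$ from $n_j$ to $E_J$
satisfy
\[
\sum_j\tau_j\,\frac{\partial\gamma(Q)}{\partial b_j}\le CHL\,\gamma(Q).
\]
\end{lemma}

\begin{proof}
Let $\mu=\gamma(\cdot\mid Q)$, let $o$ be its mean, and put $t_j=b_j-n_j'o>0$. By
Jensen's inequality,
\begin{equation}\label{jensen}
\E_\mu\psi\le H+\log\E_\gamma[1_Qe^\psi].
\end{equation}
The choice $\psi(y)=o'y$ gives $\|o\|^2\le2H$.

\underline{Step 1} (Choice of $J$). Start from $J=\emptyset$, and add an index $j$
to $J$ as long as there is one with $\tau_j>2t_j$. After $l$ additions, let
$Y_1,\dots,Y_l$ be the selected slacks $b_j-n_j'y$, each divided by the value of
$\tau_j$ at the time of its selection. Then $\E_\mu Y_i\le1/2$, and $Y_i\ge0$ on
$Q$. Under $\gamma$, the conditional density of $Y_i$ given the earlier ones is at
most $(2\pi)^{-1/2}$. So \eqref{jensen} with $\psi=-\sum Y_i$ gives
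$-l/2\le H-(l/2)\log2\pi$, and hence $l\le3H$. At the end, $\tau_j\le2t_j$ for
all $j$.

Let $Q_r=o+r(Q-o)$, which has thresholds $b_j-(1-r)t_j$. It remains to bound by
$CHL$ the derivative at $r=1$ of $\log\gamma(Q_r)$. This function is concave by
Pr\'ekopa's theorem, so it suffices to show that
\begin{equation}\label{shrink}
\gamma(Q_{1-1/(4L)})\ge e^{-CH}\gamma(Q).
\end{equation}

\underline{Step 2} (Projection on $Q_r$). Let $1/2\le r\le1$. Let $\Pi y$ be the
point of $Q_r$ nearest to $y$, and put $v=y-\Pi y$. Let $I(y)$ be the set of
constraints active at $\Pi y$, and $k=|I(y)|$. Then $v\in E_{I(y)}$. Off a null
set, $v$ is locally affine in $y$, and its derivative is the orthogonal projection
on $E_{I(y)}$. For $\theta>-1$, the map $y\mapsto y+\theta v$ preserves $\Pi y$
and is therefore injective. The image of a Borel set $U$ has Gaussian measure
\begin{equation}\label{cov}
\E_\gamma\bigl[1_U(1+\theta)^k\exp(-\theta y'v-\theta^2\|v\|^2/2)\bigr].
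\end{equation}
Put $\bar k=\E_\mu k$, $w(r)=\E_\mu\|v\|^2$ and $Z=\E_\mu[y'v]$. Taking $\theta=1$
and using \eqref{jensen}, we get
\[
\bar k\log2\le H+Z+w/2 .
\]
Let $y_I$ be the projection of $y$ on $E_I$. Since
$\E_\gamma\sum_I(2q)^{-|I|}e^{\|y_I\|^2/4}\le e$, inequality \eqref{jensen} gives
$\E_\mu\|y_{I(y)}\|^2\le8(H+L\bar k)$. Hence $Z^2\le8w(H+L\bar k)$. Together, these
bounds yield
\begin{equation}\label{kz}
\bar k\le C(H+Lw),\qquad Z\le C(H+Lw).
\end{equation}

\underline{Step 3} (Conclusion). Since
$\|v\|=r\operatorname{dist}((y-o)/r,Q-o)$, we have
$-\partial_r\|v\|^2=(2/r)\,v'(\Pi y-o)\ge0$. Therefore
\[
-w'(r)\le4\E_\mu[y'v-\|v\|^2-o'v]\le4Z+\|o\|^2\le C(H+Lw).
\]
As $w(1)=0$, Gronwall's inequality gives $w\le CH/L$ at $r=1-1/(2L)$. For this $r$,
\eqref{kz} gives $\bar k\le CH$. The map $y\mapsto y-v/2=(y+\Pi y)/2$ sends $Q$
into $Q_{(1+r)/2}$. Also $y'v\ge\|v\|^2+o'v$, so
$y'v/2-\|v\|^2/8\ge-\|o\|^2/6$. Formula \eqref{cov} with $\theta=-1/2$ and Jensen's
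inequality now give
$\gamma(Q_{(1+r)/2})\ge\gamma(Q)\,2^{-\bar k}e^{-\|o\|^2/6}$. This is
\eqref{shrink}.
\end{proof}

For a positive definite $p\times p$ matrix $\Omega$, let $\mathcal U$ be the set of
$u\in\R^p$ with $u'\Omega u\le1$ and at most $\Lambda$ nonzero entries. For a
tensor $T$ of order $k$, define the norm
\[
\|T\|_\pi=\inf\Bigl\{\sum_i|c_i|:\ T=\sum_ic_i\,u_{i1}\otimes\dots\otimes u_{ik},\
u_{ij}\in\mathcal U\Bigr\}.
\]

\begin{lemma}\label{deriv}
Suppose that $p\le e^L$, $\Omega-I$ is positive semidefinite, and
$\max_j\Omega_{jj}\le e^{3L}$. Let $F$ be the distribution function of
$N(0,\Omega)$. For all $x$ and $0\le k\le2K$,
\[
\|\nabla^{k+1}F(x)\|_\pi\le\sum_j\Omega_{jj}^{1/2}\,\|\nabla^k\partial_jF(x)\|_\pi
\le\Lambda^{k+1}.
\]
\end{lemma}

\begin{proof}
The first inequality holds because $\Omega_{jj}^{-1/2}e_j\in\mathcal U$. For the
second, put $n_j=\Omega^{1/2}e_j/\Omega_{jj}^{1/2}$. Then
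$F(x-\Omega^{1/2}z)=\gamma(Q^0-z)$, where
$Q^0=\{y:n_j'y\le x_j/\Omega_{jj}^{1/2},\ j\le p\}$. We work in the variable $z$, in
which $\mathcal U$ is the union of the unit balls of the spaces $E_I$ with
$|I|\le\Lambda$. Set
\[
H=24KL,\qquad s=1+2K(3H+1)\le\Lambda,\qquad \tau=e^{-5KL},\qquad r=1/(C_1KL^2),
\]
where $C_1$ is a large constant.

\underline{Step 1} (A seminorm). Let
$N_k(f)=\sum_{i\le k}r^i\|\nabla^if(0)\|_\pi/i!$. By Leibniz's rule,
$N_k(fg)\le N_k(f)N_k(g)$. If $\nabla f=\sum_ju_jf_j$ with $u_j\in\mathcal U$, then
$N_k(f)\le|f(0)|+r\sum_jN_{k-1}(f_j)$.

Let $E$ be a subspace of some $E_I$ with $|I|\le s$, and let $z_E$ be the
projection of $z$ on $E$. For $a\in E$ we have
$\phi(a-z_E)=\phi(a)e^{a'z}e^{-\|z_E\|^2/2}$, so
\[
N_k(\phi(a-z_E))\le\phi(a)\exp(r\|a\|+r^2s/2).
\]
We also have $e^{rt}\le e+e^{t-1/(2r)}$ for $t\ge0$,
$\int_E\phi(a)e^{\|a\|}da\le e^{\sqrt s+1/2}$, and $\phi(b)e^{|b|}\le1$ for
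$b\in\R$. Hence, if $C_1$ is large, then for all measurable
$\psi:E\to[0,1]$ and $b:E\to\R$, and every unit vector $u\in\mathcal U$,
\begin{equation}\label{weights}
\int_EN_k(\phi(a-z_E))\,N_k(\phi(b(a)-u'z))\,\psi(a)\,da
\le3\Bigl(\int_E\phi(a)\phi(b(a))\psi(a)\,da+\tau\Bigr).
\end{equation}
The same holds when the factors involving $b$ are omitted from both sides.

\underline{Step 2} (Induction). An \emph{$I$-section} is a set
$Q=\{y\in E_I^\perp:n_j'y\le b_j,\ j\notin I\}$. Put
$f_Q(z)=\gamma(Q-z_{E_I^\perp})$, where $\gamma$ is Gaussian measure on $E_I^\perp$.
We claim that if $0\le k\le2K$ and $|I|\le1+(2K-k)(3H+1)$, then
\begin{equation}\label{ind}
N_k(f_Q)\le4^k\bigl(\gamma(Q)+(2p)^k\tau\bigr).
\end{equation}
This is clear for $k=0$. Let $k\ge1$.

Suppose first that $\gamma(Q)<e^{-H}$. In an orthonormal basis, the entries of
$\nabla^if_Q(0)$ are integrals of Hermite polynomials over $Q$, so they are at most
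$(i!\,\gamma(Q))^{1/2}$ in absolute value. By the assumptions on $\Omega$, every
unit vector is a combination of the $n_j$ with coefficients of $\ell^1$ norm at
most $e^{2L}$. Hence $N_k(f_Q)\le(2K+1)e^{6KL}e^{-H/2}\le\tau$.

Otherwise, apply Lemma \ref{geom} in $E_I^\perp$ to obtain $J$ and the $\tau_j$. Let
$E=E_{I\cup J}\cap E_I^\perp$. Let $\mathcal A$ be the set of $a\in E$ that satisfy
the constraints indexed by $J$. For $a\in\mathcal A$, the slice
$Q_a=\{y\in E_{I\cup J}^\perp:a+y\in Q\}$ is an $(I\cup J)$-section, and
\[
f_Q(z)=\int_{\mathcal A}\phi(a-z_E)f_{Q_a}(z)\,da,\qquad
\nabla f_{Q_a}(z)=-\sum_{j\notin I\cup J}u_j\,\phi(b_j(a)-u_j'z)\,f_{Q_{a,j}}(z).
\]
Here $\tau_ju_j$ is the projection of $n_j$ on $E_{I\cup J}^\perp$, so that
$u_j\in\mathcal U$; $b_j(a)=(b_j-n_j'a)/\tau_j$; and $Q_{a,j}$ is the $j$th facet of
$Q_a$ translated by $-b_j(a)u_j$, which is an $(I\cup J\cup\{j\})$-section. Moreover
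\[
\sum_j\int_{\mathcal A}\phi(a)\phi(b_j(a))\gamma(Q_{a,j})\,da
=\sum_j\tau_j\frac{\partial\gamma(Q)}{\partial b_j}\le CHL\gamma(Q).
\]
Step 1 and the induction hypothesis give
\[
N_k(f_Q)\le3(\gamma(Q)+\tau)
+3r\,4^{k-1}\bigl(CHL\gamma(Q)+p\tau+p(2p)^{k-1}\tau\bigr).
\]
For large $C_1$, this proves \eqref{ind}.

\underline{Step 3} (Conclusion). We have
$\Omega_{jj}^{1/2}(\partial_jF)(x-\Omega^{1/2}z)=\phi(b_j-n_j'z)f_{Q_j}(z)$, where
$b_j=x_j/\Omega_{jj}^{1/2}$ and $Q_j$ is a $\{j\}$-section. By Nazarov's inequality,
$\sum_j\phi(b_j)\gamma(Q_j)\le C\sqrt L$. Also $p(2p)^{2K}\tau\le1$. By
\eqref{weights} with $E=\{0\}$ and by \eqref{ind}, the sum in the lemma is at most
$C\sqrt L\,k!\,(4/r)^k$. This is at most $\Lambda^{k+1}$ if $C_0$ is large.
\end{proof}

\subsection{From cumulants to rectangles}
We return to the setting of Section \ref{prelim}. For a polynomial $P$, we write
$P(\nabla)$ for the associated differential operator.

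\begin{lemma}\label{stein}
Let $g$ be smooth, with $\sup_x\|\nabla^kg(x)\|_1\le\theta^k$ for $1\le k\le K+1$,
where $2B\theta\le1$. Then
\[
\Bigl|\E[W'\nabla g(W)]-\sum_{k=2}^Kk\,\E[P_k(\nabla)g(W)]\Bigr|
\le CM(2B\theta)^{K+1}+1/M .
\]
\end{lemma}

\begin{proof}
Measure a homogeneous polynomial by the $\ell^\infty$ norm of its symmetric
coefficient tensor. This norm is submultiplicative. A subscript $k$ on a power
series denotes its part of degree $k$. Fix $v$, and put
\[
U=\sum_{|w-v|\le K}\xi_w,\qquad \varphi(z)=\E e^{z'U},\qquad
\mathfrak m(z)=\E[z'\xi_v\,e^{z'U}]/\varphi(z).
\]
Since $\|U\|_\infty\le B$, the series $1/\varphi$ is majorized by $1/(2-e^{Bx})$.
Evaluating at $x=1/(2B)$ shows that $(1/\varphi)_k$ and $\mathfrak m_k$ have norm at
most $3(2B)^k$. We have $\mathfrak m_1=0$ and
$\mathfrak m_k=\cum(z'\xi_v,z'U,\dots,z'U)/(k-1)!$. By (L), for $k\le K$ the sum of
$\mathfrak m_k$ over $v$ differs from $kP_k$ by a polynomial of negligible norm.

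Let $\mathfrak a(z)=(z'\xi_v-\mathfrak m(z))e^{z'U}$. Taylor expansion about $W-U$
gives
\[
\xi_v'\nabla g(W)-\sum_{k\le K}\mathfrak m_k(\nabla)g(W)
=\sum_{k\le K}\mathfrak a_k(\nabla)g(W-U)+O\bigl((2B\theta)^{K+1}\bigr).
\]
It remains to show that $\E[\mathfrak a_k(\nabla)g(W-U)]$ is negligible. Let $\xi^*$
be an independent copy of the family $\xi$. Then
\[
\mathfrak a(z)=\varphi(z)^{-1}\,\E\bigl[z'(\xi_v-\xi_v^*)e^{z'(U+U^*)}\bigm|\xi\bigr].
\]
So the expectation in question is a sum, over $1\le i\le k$ and over
$w_1,\dots,w_{i-1}$ within distance $K$ of $v$, of the terms
\[
\frac1{(i-1)!}\,\E\Bigl\langle(\xi_v-\xi_v^*)\otimes
\bigotimes_{l<i}(\xi_{w_l}+\xi^*_{w_l}),\
\nabla^i(1/\varphi)_{k-i}(\nabla)g(W-U)\Bigr\rangle .
\]
Choose a gap for $v,w_1,\dots,w_{i-1}$, and write the inner product as
$\langle\mathcal X,\mathcal Y\rangle$. Here $\mathcal X$ is the tensor product of the
factors inside the gap, and $\mathcal Y$ depends only on variables outside it. We
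have $\|\mathcal X\|_\infty\le2^K$ and $\|\mathcal Y\|_1\le3\cdot2^K$. Exchanging
$\xi$ and $\xi^*$ shows that $\E\mathcal X=0$. Apply \eqref{covineq} first to $\xi$
given $\xi^*$, and then to $\xi^*$. This gives
$|\E\langle\mathcal X,\mathcal Y\rangle|\le C4^K\varepsilon$, as required.
\end{proof}

\begin{proposition}\label{transfer}
Let $\Delta\ge B$. Suppose that
\begin{equation}\label{cumcond}
|\cum_k(u'W)|\le k!\,\Delta^{k-2}\{\Var(u'W)+\Delta^2\},\qquad 3\le k\le K,
\end{equation}
for every $u$ with $\|u\|_1\le1$ and at most $K\Lambda$ nonzero entries. Then
\[
\rho(W)\le C(KL)^{12}M^{12/K}\Delta/\sigma_0 .
\]
\end{proposition}

\begin{proof}
Replace $\xi_v$ by $(\xi_v,-\xi_v)$. This preserves \eqref{cumcond}, multiplies
$\varepsilon$ by at most $2^K$, and reduces the problem to orthants $\{x\le y\}$.
The new dimension, still called $p$, is at most $e^L/M$. Put
\[
\omega=M^{-4/K}/40,\qquad \delta=\Delta\sqrt\Lambda\,(\Lambda/\omega)^3 .
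\]
We may assume that $\delta\le\sigma_0$, and we note that $\sigma_0\le M$. Fix $y$,
and let $F_\Omega(x)=\P(x+G\le y)$ for $G\sim N(0,\Omega)$.

\underline{Step 1} (Norms of the cumulant polynomials). For $0\le t\le1$ and
$\delta\le\eta\le\sigma_0$, Lemma \ref{deriv} applies to
$\Omega=(1-t^2)\Sigma+\eta^2I$. For a homogeneous polynomial $P$ of degree $k$, let
$\|P\|$ be the supremum of the absolute value of its symmetric multilinear form on
$\mathcal U^k$. This norm is submultiplicative, and
$|P(\nabla)f|\le\|P\|\,\|\nabla^kf\|_\pi$.

Put $\zeta=\Delta\sqrt\Lambda/\eta$, so that $\zeta^{1/3}\Lambda\le\omega$. An
average $u$ of $k\le K$ elements of $\mathcal U$ has at most $K\Lambda$ nonzero
entries, and
\[
\|u\|_1\le\sqrt\Lambda/\eta\le1,\qquad u'\Sigma u\le\min\{(1-t^2)^{-1},M^2\}.
\]
By \eqref{cumcond} and homogeneity,
$|P_k(u)|\le\zeta^{k-2}(u'\Sigma u+\zeta^2)$. Polarization costs a factor
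$k^k/k!\le e^k$. Since $1-t^k\le k(1-t^2)$ and
$2ke^k\zeta^{k-2}\le(5\zeta^{1/3})^k$, we get for $3\le k\le K$
\begin{equation}\label{pk}
\|(1-t^k)P_k\|\le(5\zeta^{1/3})^k,\qquad k\|P_k\|\le M^2(5\zeta^{1/3})^k .
\end{equation}
Let $[\,\cdot\,]_{\le K}$ and $[\,\cdot\,]_{>K}$ retain the terms of the indicated
degrees, and define
\[
\mathcal E_t=\Bigl[\exp\sum_{k=3}^K(1-t^k)P_k\Bigr]_{\le K}.
\]
The polynomial $\mathcal E_t-1$ has no terms of degree below three. By \eqref{pk},
the part of $\mathcal E_t$ of degree $k$ satisfies
\begin{equation}\label{ek}
\|\mathcal E_{t,k}\|\le2(10\zeta^{1/3})^k .
\end{equation}

\underline{Step 2} (Interpolation). Take $\eta=\delta$. Let
$F_t=F_{(1-t^2)\Sigma+\delta^2I}$, $g_t=\mathcal E_t(\nabla)F_t$ and
$h(t)=\E g_t(tW)$. By Lemma \ref{deriv} and \eqref{ek},
\[
\|\nabla^kg_t\|_1\le4(\Lambda^{3/2}/\delta)^k\le4(\omega/B)^k,\qquad 1\le k\le K+1.
\]
Lemma \ref{stein}, applied to $x\mapsto g_t(tx)/(4t)$, gives
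\[
\E[W'\nabla g_t(tW)]=\sum_{k=2}^Kkt^{k-1}\E[(P_k(\nabla)g_t)(tW)]+O(1/M).
\]
Put $\mathcal P_t=\sum_{k=3}^Kkt^{k-1}P_k$. We have
$\partial_tF_t=-2tP_2(\nabla)F_t$ and
$\partial_t\mathcal E_t=-[\mathcal P_t\mathcal E_t]_{\le K}$. Therefore
\[
h'(t)=\E\bigl[([\mathcal P_t\mathcal E_t]_{>K}(\nabla)F_t)(tW)\bigr]+O(1/M).
\]
By \eqref{pk}, \eqref{ek} and Lemma \ref{deriv}, the expectation is at most
$2M^2\sum_{j>K}j(10\omega)^j\le C/M$ in absolute value. Hence, with $Z\sim N(0,I)$
independent of $W$,
\begin{equation}\label{edge}
\bigl|\P(W+\delta Z\le y)-\mathcal E_0(\nabla)F_{\Sigma+\delta^2I}(0)\bigr|
=|h(1)-h(0)|\le C/M .
\end{equation}

\underline{Step 3} (Size of the correction). Take $t=0$, and let
$\Psi(\eta)=(\mathcal E_0-1)(\nabla)F_{\Sigma+\eta^2I}(0)$. By \eqref{ek} and
Lemma \ref{deriv}, $|\Psi(\eta)|\le C\zeta\Lambda^3$. In particular
$|\Psi(\sigma_0)|\le C\Delta\Lambda^{7/2}/\sigma_0$. The heat equation gives
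\[
\Psi'(\eta)=\eta\sum_j\partial_j(\mathcal E_0-1)(\nabla)\,\partial_jF_{\Sigma+\eta^2I}(0).
\]
Every $u\in\mathcal U$ has $|u_j|\le1/\eta$, and $\Omega_{jj}\ge\sigma_0^2$. So
Lemma \ref{deriv} yields
\[
|\Psi'(\eta)|\le\sum_{k=3}^K\|\mathcal E_{0,k}\|\sum_j\|\nabla^{k+1}\partial_jF_{\Sigma+\eta^2I}(0)\|_\pi
\le\frac{C\zeta\Lambda^5}{\sigma_0}=\frac{C\Delta\Lambda^{11/2}}{\sigma_0\,\eta}.
\]
Integrating over $[\delta,\sigma_0]\subset[1,M]$, we obtain
$|\Psi(\delta)|\le C\Delta\Lambda^6/\sigma_0$.

\underline{Step 4} (Conclusion). By \eqref{edge} and Step 3, the distribution
functions of $W+\delta Z$ and $N(0,\Sigma+\delta^2I)$ differ by at most
$C\Delta\Lambda^6/\sigma_0$. Since $\P(\|Z\|_\infty>2\sqrt L)\le1/M$, Nazarov's
inequality removes the term $\delta Z$ at a cost of $C\delta L/\sigma_0+C/M$. All
these errors are at most $C\Lambda^6M^{12/K}\Delta/\sigma_0$.
\end{proof}

\subsection{Cumulant bounds}
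Fix $u$ with $\|u\|_1\le1$. Put $x_v=u'\xi_v$, $S=\sum_vx_v$, $\sigma^2=\Var S$ and
$\Gamma=\sum_v\E x_v^2$.

\begin{lemma}\label{cums}
Let $3\le k\le K$.
\begin{enumerate}
\item[(a)] $|\cum_kS|\le B^{k+1}\sigma\sqrt\Gamma+1$.
\item[(b)] If $\alpha_*=0$, then $|\cum_kS|\le4B^{k+2}\sigma^2$.
\item[(c)] If $K$ is even and $b=\max\{d-2,0\}$, then, with $C$ depending on $d$ and $K$,
\[
|\cum_kS|\le CM^{k/K}\bigl\{(\sigma^2+1)M^{b(k-2)/(2d)}\log M+M^{bk/(2d)}\bigr\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $U_v=\sum_{|w-v|\le K}x_w$. By (L), $\cum_kS$ differs negligibly from
$\sum_v\cum(S,x_v,U_v,\dots,U_v)$. By \eqref{mom}, the summand equals $\Cov(S,Y_v)$,
where $Y_v$ is a function of $(x_v,U_v)$ with $|Y_v|\le B^k$ and
$\|Y_v\|_{L^2}\le B^k\|x_v\|_{L^2}$. The covariance of $Y_v$ and $Y_w$ is negligible
when $|v-w|>2K+1$. Hence $\Var\sum_vY_v\le B^{2k+2}\Gamma$ up to a negligible error.
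The Cauchy--Schwarz inequality gives (a).

(b) Let $A_v$ be any functions of $\{x_w:|w-v|\le K\}$ with $|A_v|\le1$. We first
show that
\begin{equation}\label{tilt}
\sum_v|\Cov(S^2,A_v)|+\sum_v\Cov(S,A_v)^2\le4B^2\sigma^2 .
\end{equation}
Restrict $v$ to one of the $(2K+5)^d\le B^2$ residue classes modulo $2K+5$. Put
$\tilde A_v=\pm(A_v-\E A_v)/2$, with signs such that $\E[S^2\tilde A_v]\le0$, and let
$a_v=\E[S\tilde A_v]$. The variable $Z=\prod_v(1+\tilde A_v)$ is nonnegative and has
mean one. A term $\E[x_wx_{w'}\prod_{v\in I}\tilde A_v]$ vanishes unless each
$v\in I$ is within distance $K+1$ of $w$ or $w'$. The neighborhoods of radius $K+1$
of the points $v$ are at mutual distance at least $3$. It follows that
\[
\E[ZS^2]=\sigma^2+\sum_v\E[S^2\tilde A_v]+\sum_{v\ne v'}a_va_{v'},
\qquad\text{and similarly}\qquad \E[ZS]=\sum_va_v .
\]
The inequality $(\E[ZS])^2\le\E[ZS^2]$ now reads
$\sum_v|\E[S^2\tilde A_v]|+\sum_va_v^2\le\sigma^2$. Summing over the classes gives
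\eqref{tilt}.

By (L), $\cum_kS=\sum\sum_v\cum(S,S,x_v,x_{v+o_1},\dots,x_{v+o_{k-3}})$, where the
outer sum is over offsets with $|o_i|\le K$. Expand each cumulant by \eqref{mom}.
Subtract the same expansion with $S$ replaced by an independent copy, whose value is
zero. The term of a partition $\pi$ becomes $\Cov(S^2,A_v)$ or
$\Cov(S,A_v)\Cov(S,A_v')$, times a coefficient of size at most $(|\pi|-1)!$. Here
$A_v$ and $A_v'$ are products of some of the $x$'s. Now (b) follows from
\eqref{tilt}.

(c) In this part constants depend on $d$ and $K$. For $h:\Z^d\to[0,1]$, let
$S(h)=\sum_vh(v)x_v$.

\underline{Step 1} (Moments). We claim that $T=S(h)$ satisfies
\begin{equation}\label{hyper}
\|T\|_{L^K}\le C(\|T\|_{L^2}+M^{1/K}).
\end{equation}
Let $s=\max_{2\le j\le K}|\cum_jT|^{1/j}$. Since $K$ is even, $\|T\|_{L^K}\le Cs$. If
the maximum is attained at $j=K$, then $s\le CM^{1/K}$ by (L). If it is attained at
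$j<K$, then $s\le C\|T\|_{L^j}\le C\|T\|_{L^2}^\theta s^{1-\theta}$ for some
$\theta=\theta(j,K)>0$, so $s\le C\|T\|_{L^2}$.

\underline{Step 2} (Few places have large local variance). Let $R$ range over the
powers of two from $R_1$ to $R_0$. Here $R_1$ is the least power of two that is at
least $K$, and $R_0$ is the least one that is at least $\max\{M^{1/d},R_1\}$. For
$y\in R\Z^d$, let $\mathcal H(R,y)$ be the set of $(2d/R)$-Lipschitz functions
$h:\Z^d\to[0,1]$ that vanish when $|v-y|\ge3R$. Call $y$ \emph{bad} at scale $R$ if
$\Var S(h)>C_1R^b$ for some $h\in\mathcal H(R,y)$. If $C_1$ is large, no point is bad
at scale $R_1$.

We claim that at most $7^d(\sigma^2+1)R^{-b}$ points are bad at scale $R$. Take $l$
bad points at mutual distance at least $7R$, with corresponding functions
$h_1,\dots,h_l$. Put $g_i=h_i/2$ and $g_0=(1-\sum_{i\ge1}g_i^2)^{1/2}$. Since
$\sum_{i\ge0}g_i^2=1$,
\begin{equation}\label{ims}
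\sum_{i=0}^l\Var S(g_i)=\sigma^2-\frac12\sum_{v,w}\Cov(x_v,x_w)\sum_{i=0}^l(g_i(v)-g_i(w))^2 .
\end{equation}
Pairs with $|v-w|\ge2$ contribute negligibly. For the other pairs, the inner sum is
$O(R^{-2})$, and it is nonzero for only $O(lR^d)$ of them. Hence
$lC_1R^b/4\le\sigma^2+1+C_2lR^{d-2}$, with $C_2$ independent of $C_1$. If
$C_1\ge4(C_2+1)$, then $l\le(\sigma^2+1)R^{-b}$, and the claim follows.

\underline{Step 3} (A partition of unity). The functions
$t_{R,y}(v)=\prod_i(1-|v_i-y_i|/R)_+$, $y\in R\Z^d$, sum to one. Let $\chi_R$ be their
sum over bad $y$, and let $\psi_R=\prod_{R<R'\le R_0}\chi_{R'}$. The functions
$t_{R,y}$, $\chi_R$ and $\psi_R$ are all $(d/R)$-Lipschitz. Since $\psi_{R_0}=1$ and
$\chi_{R_1}=0$, telescoping gives
\[
1=\sum_R\psi_R(1-\chi_R)=\sum_R\ \sum_{y\text{ not bad}}\psi_R\,t_{R,y}.
\]
At scale $R_0$, only $O(1)$ terms are nonzero on $\V$. At a smaller scale $R$, a
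nonzero term has $y$ within distance $3R$ of a bad point of scale $2R$. So there are
$O((\sigma^2+1)R^{-b})$ such terms.

For a term $h=\psi_Rt_{R,y}$, put $\tilde h(v)=\min\{1,(3-|v-y|/R)_+\}$. Both $h$ and
$\tilde h$ lie in $\mathcal H(R,y)$, and $\tilde h=1$ within distance $K$ of the
support of $h$. By (L), $\cum_kS$ differs negligibly from the sum over all terms of
$\cum(S(h),S(\tilde h),\dots,S(\tilde h))$. Since $y$ is not bad, \eqref{mom},
H\"older's inequality and \eqref{hyper} bound each of these cumulants by
$CR^{bk/2}M^{k/K}$. Summing over the $O(\log M)$ scales proves (c).
\end{proof}

\subsection{Proofs of the theorems}\label{final}
We may assume that $D/\us\le\lambda^{d/2}$, since otherwise the bounds are trivial.
Also $\us\le CD\lambda^{d/2}$, so an additive error $\lambda^{-d}$ is harmless.

Let $D'=C_3D\ell$, and let $\tilde X_j(s)$ be the centered version of
$X_j(s)1\{|X_j(s)|\le D'/2\}$. Then $|\tilde X_j(s)|\le D'$ and
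$\|X_j(s)-\tilde X_j(s)\|_{L^2}\le CDe^{-C_3\ell/8}$. For large $C_3$,
Lemma \ref{perturb} allows us to replace $X$ by $\tilde X$. This changes $\rho_n$ by at
most $\lambda^{-d}$ and reduces $\us$ by at most a factor of two. Put
$n_*=\nu m^d\kappa_n\ge1$ and
\[
\xi_v=\frac1{D'n_*}\sum_{i:\ s_i\in m(v+[0,1)^d)}\tilde X(s_i).
\]
We are in the setting of Section \ref{prelim}, with
$M=(\lceil\lambda\rceil+2)^d$, $L\le C\ell$, $\alpha_*\le\alpha(m)$,
$\beta_*\le\beta(m)$ and $\sigma_0\ge\us\lambda^{d/2}/(2D'\nu m^d)$. So whenever
\eqref{mix} and \eqref{cumcond} hold with $\Delta\ge B$, Proposition \ref{transfer}
gives
\begin{equation}\label{master}
\rho_n\le C\,\frac{D\nu m^d}{\us}\,K^{12}\ell^{13}M^{12/K}\Delta\,\lambda^{-d/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
Fix an even $K\ge4$ with $15d/K<\epsilon$. Then \eqref{mix} holds if $a$ is large. For
$d\le3$, Lemma \ref{cums}(c) gives \eqref{cumcond} with
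$\Delta=CM^{3/K+b/(2d)}\log M$, and $d/2-b/2=r_d$. For $d\ge4$, use
Lemma \ref{cums}(a) with $\Gamma\le M$. Since
$\Delta^{k-2}(\sigma^2+\Delta^2)\ge\Delta^{k-1}\sigma$, condition \eqref{cumcond}
holds with $\Delta=B^4M^{1/4}$. In both cases \eqref{master} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Take $K=\lceil3\ell\rceil$, so that $M^{12/K}\le C$. By Lemma \ref{cums}(b), we may
use \eqref{master} with $\Delta=B^5\le C\ell^{5(d+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Constants may now depend on $\bar f$ and $\kappa_0$. Take $K=\lceil3\ell\rceil$ and
$\nu=C\ell$. Then \eqref{mix} holds for large $A$. For $\|u\|_1\le1$, regard
$\Phi_u(s)=u'\tilde X(s)/D'$ as an element of the Hilbert space $L^2$ of the field.
Its norm $c_u\le1$ does not depend on $s$. We show that, with probability at least
$1-Cn^{-2}$,
\begin{equation}\label{design}
\sqrt n\,c_u\le4\Bigl\|\sum_i\Phi_u(s_i)\Bigr\|+6
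\quad\text{for all such $u$ with at most $K\Lambda$ nonzero entries.}
\end{equation}

Fix $u$ with $nc_u^2\ge1$, and put $\Theta=\Phi_u/c_u$. Taking expectation over the
sites,
\[
q:=\E\langle\Theta(s_1),\Theta(s_2)\rangle^2\le\P(|s_1-s_2|\le m)+(4n\alpha(m))^2
\le C(m/\lambda)^d .
\]
The Cauchy--Schwarz inequality for Hilbert--Schmidt operators gives
$\E\langle h,\Theta(s_1)\rangle^2\le\sqrt q$ for every unit vector $h$. Let $(s_i^*)$
be an independent copy of the sites, and put
$Z=\|\sum_i(\Theta(s_i)-\Theta(s_i^*))\|$. Then $2n(1-\sqrt q)\le\E Z^2\le2n$.
Inequality \eqref{tal} applies with $w\le2n\sqrt q$, and gives
$\Var Z\le C(n\sqrt q+\sqrt n)$. Since $\lambda/m$ is large and
$n\ge\kappa_0\lambda^d$, it follows that $\E Z\ge\sqrt n$. Using \eqref{tal} again,
\[
\P\Bigl(\Bigl\|\sum_i\Theta(s_i)\Bigr\|\le\frac{\sqrt n}4\Bigr)^2
\le\P\Bigl(Z\le\frac{\sqrt n}2\Bigr)\le2\exp\{-c(\lambda/m)^{d/2}\}.
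\]
The vectors in \eqref{design} have a $(1/n)$-net in $\ell^1$ of size at most
$(3np)^{K\Lambda}\le\exp(C\ell^6)$. The maps $u\mapsto\sqrt n\,c_u$ and
$u\mapsto\|\sum_i\Phi_u(s_i)\|$ are $n$-Lipschitz in $\ell^1$. As
$\lambda\ge Cm\ell^{12}$, a union bound proves \eqref{design}.

In the notation of Lemma \ref{cums}, $\sigma=\|\sum_i\Phi_u(s_i)\|/n_*$. Each block
contains at most $n_*$ sites, so $\Gamma\le nc_u^2/n_*$. Thus \eqref{design} gives
$\Gamma\le Cn_*(\sigma^2+1)$. By Lemma \ref{cums}(a), condition \eqref{cumcond} holds
with $\Delta=CB^4\sqrt{n_*}$. Insert this in \eqref{master}.
\end{proof}

\section{Proof of Theorem \ref{t4}}
Identify the sites with $\{1,\dots,\lambda\}^d$. The field will be constant on each
unit cube. We build it from independent non-local pieces, chosen so that the total
second and third cumulants are local. Put $\mu=\lambda^{-r_d}$ and
$\theta=c_1J^{-2}$, where $c_1$ is a small constant. Since $J\ge C\log\lambda$, any
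fixed power of $nJ$ is at most $e^{J/10}$ if $C$ is large.

\underline{Step 1} (Decomposition of a cubic form). Bisect the lattice cube
repeatedly, cycling through the coordinate directions. This produces $n-1$ boxes $I$
with at least two points, arranged in $k_0=d\log_2\lambda$ levels. The side lengths of
$I$ are comparable to $R_I=|I|^{1/d}$. For $z\in\R^n$, let $\bar z$ be its mean, let
$\bar z_I$ be its mean over $I$, and let $\delta_I$ be half the difference of its means
over the two halves of $I$. Telescoping gives
\[
\sum_xz_x^3=n\bar z^3+3\sum_I|I|\,\bar z_I\,\delta_I^2 .
\]
Define linear forms $a_0=\mu\sqrt n\,\bar z$, $a_I=\mu|I|^{1/2}\bar z_I$ and
$b_I=|I|^{1/2}\delta_I/R_I$. Then
\begin{equation}\label{cubic}
\mathcal D(z):=\theta\mu^3\sqrt n\sum_xz_x^3=\theta a_0^3+\sum_I\theta_Ia_Ib_I^2,\qquad
\theta_I=3\theta\mu^2\sqrt n\,R_I^{2-d/2}\le3\theta .
\end{equation}
For the last inequality, note that $\mu^2\sqrt n=1$ if $d\ge4$, and
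$\mu^2\sqrt n=\lambda^{d/2-2}$ if $d=2,3$.

By Cauchy--Schwarz along lattice lines, $b_I^2$ is at most a constant times the sum of
$(z_x-z_y)^2$ over the nearest-neighbor edges $x\sim y$ in $I$. So, for a constant
$C_1\ge1$,
\begin{equation}\label{budget}
a_0^2+\sum_I(a_I^2+b_I^2)\le\mathcal Q(z):=C_1k_0\Bigl(\mu^2\|z\|^2+\sum_{x\sim y}(z_x-z_y)^2\Bigr).
\end{equation}

\underline{Step 2} (The pieces). On $\R^2$, let $\mathcal D_0=\theta\partial_1^3$ and
$\mathcal D_I=\theta_I\partial_1\partial_2^2$. For each index $i$, which is $0$ or a
box, and for $0\le t\le1$, consider the signed density
\[
q_i^t=\sum_{l=0}^J\frac{(-t\mathcal D_i)^l}{l!}\phi .
\]
It has total mass one. The function $\mathcal D_i^l\phi/(l!\,\phi)$ is a multiple of a
Hermite polynomial of degree $3l$, with $L^2(\gamma)$ norm at most
$(3\theta)^l\sqrt{(3l)!}/l!\le(C\theta\sqrt l)^l$. By hypercontractivity, its
$L^J(\gamma)$ norm is at most $(C\theta J^2)^l\le20^{-l}$ for $1\le l\le J+1$. Hence
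$\int|q_i^t/\phi-1|^Jd\gamma\le19^{-J}$.

Clip $q_i^1/\phi$ to $[0,2]$ and renormalize. This gives a probability density
$\tilde q_i\le3\phi$. Moreover,
\begin{equation}\label{pieces}
\|\tilde q_i-q_i^1\|_{L^1}\le C19^{-J},\qquad \|q_i^t\|_{L^1}\le1+C19^{-J},\qquad
\|\partial_tq_i^t+\mathcal D_iq_i^t\|_{L^1}\le CJ19^{-J}.
\end{equation}
The last bound holds because only the term of order $J+1$ survives.

Let the $\eta_i\in\R^2$ be independent with densities $\tilde q_i$. Let $G$ be an
independent centered Gaussian vector whose covariance form is the difference of the two
sides of \eqref{budget}. Define $Y\in\R^n$ by
\[
z'Y=\eta_{0,1}a_0(z)+\sum_I\{\eta_{I,1}a_I(z)+\eta_{I,2}b_I(z)\}+z'G .
\]
Let $\nu_t$ be the signed measure obtained in place of the law of $Y$ when each
$\tilde q_i$ is replaced by $q_i^t$. Then $\nu_0=N(0,\mathcal Q)$. By \eqref{pieces},
each $\nu_t$ has total variation norm at most $2$, and the law of $Y$ is within
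$Cn19^{-J}$ of $\nu_1$. Integration by parts, \eqref{cubic} and \eqref{pieces} give, for
smooth $f$ with $|f|\le1$ and bounded derivatives,
\begin{equation}\label{airy}
\frac d{dt}\int f\,d\nu_t=\int\mathcal D(\nabla)f\,d\nu_t+O(nJ19^{-J}).
\end{equation}
Finally, let $X^\circ=Y+Y^\circ$, where $Y^\circ\sim\nu_0$ is independent of $Y$.

\underline{Step 3} (Mixing). Let $U$ and $V$ be sets of lattice points at distance at
least $2$. For a test function $f$ as above on $\R^U\times\R^V$, put
\[
\psi(t)=\iiint f(y_U+y'_U,\ y_V+y''_V)\,\nu_{1-t}(dy)\,\nu_t(dy')\,\nu_t(dy'').
\]
The operator $\mathcal D(\nabla)$ is a constant multiple of $\sum_x\partial_x^3$. So
when we differentiate $\psi$ using \eqref{airy}, the contribution of $y$ cancels those of
$y'$ and $y''$. Thus $|\psi(1)-\psi(0)|\le CnJ19^{-J}$.

Under $\nu_0$ the restrictions to $U$ and $V$ are independent, because $\mathcal Q$
couples only neighbors. Hence $\psi(0)$ is the integral of $f$ against $\nu_1*\nu_0$, and
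$\psi(1)$ is its integral against the product of the two marginals of $\nu_1*\nu_0$. The
$\beta$-mixing coefficient between $X^\circ_U$ and $X^\circ_V$ is therefore at most
$CnJ19^{-J}\le e^{-J}$.

\underline{Step 4} (The field and its error). Let
$\hat X=(X^\circ-\E X^\circ)/\sqrt{k_0}$, and let the $Z_x$ be i.i.d.\ standard normal
and independent of $\hat X$. Set $X(x)=(Z_x+\hat X_x,\ Z_x)$. Then $\beta(2)\le e^{-J}$
and $\us=1$. The centered $\eta_i$ are independent and uniformly sub-Gaussian, and
$\mathcal Q(e_x)\le Ck_0$. So $D\le C$.

We have $T_n=(Z+\mu_1\hat S,\ Z)$, where $Z$ is standard normal and independent of
$\hat S=\sum_x\hat X_x/(\mu_1\sqrt n)$, and $\mu_1=\sqrt{2C_1}\,\mu$. At
$z=(1,\dots,1)$ all $b_I$ vanish, and the first marginal of each $q_I^1$ is standard
normal. Hence, under $\nu_1*\nu_0$, the variable $\sum_xX_x^\circ/(\mu_1\sqrt{nk_0})$ has
the signed density
\[
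q=\sum_{l=0}^J\frac{(-\vartheta)^l}{l!}\phi^{(3l)},\qquad \vartheta=\theta\,(2C_1k_0)^{-3/2}.
\]
By \eqref{pieces} and Cauchy--Schwarz, the first two moments of $\tilde q_i$ differ from
those of $\phi$ by $O(19^{-J/2})$. So the centering of this variable is $O(e^{-J})$, and
$\Var\hat S=1+O(e^{-J})$.

Let $\Phi$ be the standard normal distribution function, and put
$f(y)=\{1/2-\Phi(-\mu_1(y-1)_+)\}/\mu_1$. Then
\[
\P(T_{n,1}\le\mu_1,\ T_{n,2}\le0)=1/2-\mu_1\E f(\hat S),
\]
and the same formula holds for the Gaussian counterpart of $T_n$. The function $f$ is
$1$-Lipschitz and bounded by $1/\mu_1$. It tends to $(y-1)_+/\sqrt{2\pi}$ in
$L^2(\gamma)$ as $\lambda\to\infty$, and $-\int(y-1)_+\phi'''(y)\,dy=\phi(1)>0$. The
terms of $q$ with $l\ge2$ contribute at most
$C\sum_{l=2}^J(C\vartheta\sqrt l)^l\le C\vartheta^2$ to $\int fq$. Therefore, for large
$\lambda$,
\[
\rho_n\ge\mu_1\Bigl|\int f\,(q-\phi)\Bigr|-Ce^{-J}
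\ge\mu_1(c\vartheta-C\vartheta^2)-Ce^{-J}\ge c\mu\vartheta .
\]
This is the asserted bound. \qed

\section{Technical tools}
We use the following known results.

\emph{Nazarov's inequality} (\cite{Na}; \cite[Lemma A.1]{CCK17}). If $G\in\R^p$ is
centered Gaussian with all variances at least $\sigma^2$, then for all $y\in\R^p$ and
$t>0$,
\[
\P(G\le y+t\mathbf 1)-\P(G\le y)\le Ct\sqrt{\log(2p)}/\sigma .
\]

\emph{Covariance inequalities} \cite{Do}. Let $\mathcal X,\mathcal Y\in\R^q$ have mixing
coefficients $\alpha$ and $\beta$, and suppose that $\|\mathcal X\|_\infty\le1$ and
$\|\mathcal Y\|_1\le1$. Then
\begin{equation}\label{covineq}
|\E\langle\mathcal X,\mathcal Y\rangle-\langle\E\mathcal X,\E\mathcal Y\rangle|
\le4\min\{\beta,q\alpha\}.
\end{equation}
The first bound is the total variation characterization of $\beta$. The second is the
scalar covariance inequality, summed over coordinates.

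\emph{Talagrand's inequality} \cite{KR}. Let the $\zeta_i$ be independent centered
elements of a separable Hilbert space with $\|\zeta_i\|\le2$. Put $Z=\|\sum\zeta_i\|$ and
$w=\sup_{\|h\|\le1}\sum\E\langle h,\zeta_i\rangle^2$. Then
\begin{equation}\label{tal}
\P(|Z-\E Z|\ge t)\le2\exp\{-ct^2/(w+\E Z+t)\},\qquad t>0 .
\end{equation}

\emph{Hypercontractivity} \cite{Ja}. A polynomial $f$ of degree $k$ satisfies
$\|f\|_{L^q(\gamma)}\le(q-1)^{k/2}\|f\|_{L^2(\gamma)}$ for $q\ge2$.

\emph{Pr\'ekopa's theorem} \cite{Pr}. Marginals of log-concave functions are log-concave.

\begin{lemma}\label{perturb}
Let $T,\tilde T\in\R^p$ be centered, with $\Var T_j\ge\sigma^2$ and
$\|T_j-\tilde T_j\|_{L^2}\le\eta\sigma$ for all $j$. Then
$\rho(T)\le\rho(\tilde T)+Cp\,\eta^{2/3}$.
\end{lemma}

\begin{proof}
Let $(V,\tilde V)$ be centered Gaussian with the covariance of $(T,\tilde T)$. By
Chebyshev's inequality, each of $\|T-\tilde T\|_\infty$ and $\|V-\tilde V\|_\infty$
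exceeds $\eta^{2/3}\sigma$ with probability at most $p\eta^{2/3}$. Enlarge or shrink the
rectangle by $2\eta^{2/3}\sigma$, and apply Nazarov's inequality to $(V,-V)$.
\end{proof}

\end{document}
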